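\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\surf}{S_{0,\infty}}
\newcommand{\Bext}{\widehat{\mathcal{B}^{\frac12}}}
\newcommand{\C}{\mathcal{C_P}(\surf)}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Automorphisms of the asymptotic pants complex]{A direct computation of the automorphism group of the asymptotic pants complex in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Funar and Nguyen showed that the automorphisms of the asymptotic pants complex of the sphere minus a Cantor set are exactly the asymptotically almost-rigid mapping classes. We give a short proof which uses no rigidity theorem for surfaces of finite type and no passage to the limit. It rests on one observation: each edge of the complex determines a canonical isomorphism between the links of its endpoints.
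\end{abstract}

\maketitle

\noindent\textbf{2020 MSC classification: 57K20, 20F65.}

\section{Definitions and statements}

\subsection{Motivation}
Apart from a few exceptional surfaces, the automorphisms of the curve complex of a surface of finite type are induced by homeomorphisms, by the work of Ivanov, Korkmaz and Luo \cite{ivanov,korkmaz,luo}. Margalit \cite{margalit} deduced the same property for the pants complex, and a shorter reduction to the curve complex was given by Boggi and Funar \cite{BF}. Aramayona \cite{aramayona} extended Margalit's theorem to embeddings of pants graphs, and Maungchang \cite{maungchang} constructed finite rigid subgraphs in genus zero.

The asymptotic pants complex of the sphere minus a Cantor set was introduced by Funar and Kapoudjian \cite{FK}. Its automorphism group was found by Funar and Nguyen \cite{FN}, following work of Fossas and Nguyen \cite{fossasnguyen} on a similar complex for Thompson's group $T$. The proof in \cite{FN} applies Margalit's theorem to compact sub-surfaces, and relies on a description of the relevant mapping classes by infinite products of half-twists. Branman \cite[Theorem 3.11]{branman} later treated the components of the pants graph of any surface of infinite type, by applying a version of Aramayona's theorem along an exhaustion. Both proofs therefore depend on the finite type rigidity theorems.

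In this note we prove the theorem of Funar and Nguyen directly. We need only the connectivity of the pants graph and textbook facts about spheres with at most five holes.

\subsection{The surface $\surf$}
Let $\surf$ be the oriented surface obtained by gluing pairs of pants in the pattern of the infinite trivalent tree. The gluing circles form the \emph{standard pants decomposition} $E$. A sub-surface is \emph{almost admissible} if it is a connected union of finitely many pairs of pants of $E$.

Curves are simple, closed, essential and non-peripheral, and they are usually taken up to isotopy. Two curves \emph{cross} if their geometric intersection number is positive, and \emph{meet twice} if it equals $2$.

\subsection{The mapping class group $\Bext$}

\begin{definition}
A homeomorphism $f$ of $\surf$, possibly reversing the orientation, is \emph{asymptotically almost-rigid} if there is an almost admissible sub-surface $\Sigma$, called a \emph{support}, such that $f(\Sigma)$ is almost admissible and $f$ maps the curves of $E$ outside $\Sigma$ onto the curves of $E$ outside $f(\Sigma)$. The isotopy classes of these homeomorphisms form the group $\Bext$.
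\end{definition}

In \cite{FN} the surface also carries seams, which mark two points on each curve of $E$, and $f$ is required to send the marked points of $\partial\Sigma$ to those of $\partial f(\Sigma)$. This can always be arranged by an isotopy in a collar of $\partial \Sigma$ which preserves the curves of $E$. The group is therefore the same.

\subsection{The complex of pants decompositions of $\surf$}
An \emph{elementary move} $c\to c'$ on a pants decomposition replaces one of its curves $c$ by a curve $c'$ which meets $c$ twice and is disjoint from all the others.

\begin{definition}
The vertices of the \emph{asymptotic pants complex} $\C$ are the isotopy classes of pants decompositions which agree with $E$ outside some almost admissible sub-surface. Its edges are the elementary moves. One 2-cell is attached to each triangle of moves in a four-holed sphere, to each square formed by two moves with disjoint supports, and to each copy of the pentagon \eqref{pentagon} below in a five-holed sphere. We denote the 1-skeleton by $X$.
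\end{definition}

Any two pants decompositions of a compact holed sphere are related by finitely many elementary moves (\cite[Appendix]{HT}, \cite[Theorem 2]{HLS}). Hence $X$ is connected.

The group $\Bext$ acts on $\C$, since the cells are defined topologically. A 2-cell is determined by its boundary, so $\Aut(\C)$ is a subgroup of $\Aut(X)$.

\subsection{The main result}

\begin{theorem}\label{main}
The natural homomorphism $\Psi:\Bext\to\Aut(X)$ is an isomorphism. In particular, $\Bext\cong\Aut(\C)=\Aut(X)$.
\end{theorem}

Section \ref{prelim} collects the facts we need about small spheres. In section \ref{complex} we see that the link of a vertex is a disjoint union of ordered lines, one for each curve, and we describe the short cycles of $X$ and the action of $\Bext$. In section \ref{automorphisms} we transport links along edges. Transport shows that an automorphism is determined by its values at $E$ and its neighbours, that it preserves or reverses the order on all the lines at once, and that it obeys a parity condition. The theorem then follows from a single correction by Dehn twists.

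The plan of matching an automorphism with a mapping class on the link of $E$, as well as the role of parity, comes from \cite{fossasnguyen,FN}. Alternating squares and pentagons are due to Margalit \cite{margalit}, and the first part of Lemma \ref{cycles} is a variant of results in \cite{margalit} and \cite[Section 3]{aramayona}. Orientations of Farey subgraphs are used in \cite{BF}, and a sign is propagated around a pentagon in Maungchang's study of the five-punctured sphere \cite[Section 3]{maungchang}, which is the closest precedent for Lemma \ref{sign}. What we add is Proposition \ref{transport}, and the remark that it replaces every appeal to finite type rigidity. No statement from \cite{FN} is used.

\section{Preliminaries}\label{prelim}

\subsection{Pairs of pants}\label{pants}
We use the following standard facts (see \cite[Chapters 2 and 3]{FM}).
\begin{enumerate}
\item A homeomorphism between the boundaries of two oriented pairs of pants extends to the interiors if it preserves all three boundary orientations, or reverses all three.
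\item A homeomorphism of a pair of pants which is the identity on the boundary is isotopic, relative to the boundary, to a product of powers of the boundary Dehn twists.
\item Two finite families of disjoint, pairwise non-isotopic curves in a compact surface which are isotopic curve by curve are ambient isotopic.
\end{enumerate}

\subsection{Four-holed spheres}
Let $c$ be a curve in an oriented four-holed sphere $W$. The positive \emph{half-twist} $h_c$ is a homeomorphism of $W$ supported in one of the two pairs of pants bounded by $c$, whose two holes it exchanges. Its action on curves does not depend on the side chosen, and $h_c^2$ acts on curves as the positive Dehn twist $t_c$.

Recall the description of the curves of $W$ by slopes (\cite[Section 2.2.5]{FM}, \cite[Section 3.2]{luo}). They correspond to the reduced fractions in $\Q\cup\{\infty\}$. The curves $p/q$ and $r/s$ have intersection number $2|ps-qr|$, and they induce the same partition of the four holes if and only if $(p,q)\equiv(r,s)$ modulo $2$. If $c$ and $c'$ meet twice, the slopes can be chosen so that
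\[ c=\infty,\qquad c'=0,\qquad h_c(z)=z+1,\qquad h_{c'}(z)=\frac{z}{1-z}. \]
The next lemma is read off from these formulas.

\begin{lemma}\label{four}
Suppose that $c$ and $c'$ meet twice, and set $c_k=h_c^k(c')$ for $k\in\Z$.
\begin{enumerate}
\item The $c_k$ are distinct, and they are all the curves of $W$ which meet $c$ twice. The curves $c_k$ and $c_l$ meet twice if and only if $|k-l|=1$.
\item The curves $c_k$ and $c_l$ induce the same partition of the holes if and only if $k-l$ is even.
\item We have $h_{c'}^{\pm1}(c)=h_c^{\mp1}(c')$.
\end{enumerate}
\end{lemma}

\subsection{Five-holed spheres}
Place holes $1,\dots,5$ in this order along the equator of a sphere. For cyclically consecutive $i,j$, let $[ij]$ be the curve surrounding the holes $i,j$ and the equatorial arc between them. Two of these five curves meet twice if they share an index, and are disjoint otherwise. The \emph{model configuration} is
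\[ a=[12],\qquad a'=[23],\qquad c'=[34],\qquad c=[45],\qquad x=[51]. \]
It gives a pentagon of elementary moves
\begin{equation}\label{pentagon}
(a,c)\to(a',c)\to(a',x)\to(c',x)\to(c',a)\to(c,a).
\end{equation}
Each move changes one entry of the pair. Note the familiar fact that the two curves come back \emph{exchanged}.

The curves $a'$ and $c'$ fill the four-holed sphere bounded by $x$ and the holes $2,3,4$, whose complement is a pair of pants. So $x$ is the only curve disjoint from both.

\begin{lemma}\label{five}
Let $\{a,c\}$ be a pants decomposition of a five-holed sphere $W$, and let $a\to a'$ and $c\to c'$ be any two elementary moves on $\{a,c\}$. Then $(W;a,c,a',c')$ is homeomorphic to the model. In particular $a'$ and $c'$ cross, and exactly one curve $x(a',c')$ of $W$ is disjoint from both. If $h_c$ is the half-twist supported in the pair of pants which $c$ cuts off from $W$, then
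\[ x(a',h_c(c'))=h_c(x(a',c')). \]
\end{lemma}

\begin{proof}
Identify $W$ with the model surface so that $a=[12]$ and $c=[45]$, and define $h_a$ in the same way as $h_c$. By Lemma \ref{four}(1), $a'=h_a^k([23])$ and $c'=h_c^l([34])$ for some $k,l$. Now $h_a$ fixes every curve of $W$ disjoint from $a$, and $h_c$ every curve disjoint from $c$. Hence $h_a^kh_c^l$ sends $[12],[45],[23],[34]$ to $a,c,a',c'$. The last formula holds because $h_c$ fixes $a'$ and the curve $x(a',c')$ is unique.
\end{proof}

\section{The complex of decompositions of $\surf$}\label{complex}

\subsection{The link of a decomposition}\label{links}
Let $F$ be a vertex of $X$. Every curve of $\surf$ separates, so the pairs of pants of $F$ are glued along a trivalent tree. Two distinct curves of $F$ are \emph{adjacent} if they bound a common pair of pants. For $c\in F$, let $W_c(F)$ be the four-holed sphere formed by the two pairs of pants bounded by $c$.

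The \emph{link} $\Lk(F)$ is the subgraph of $X$ spanned by the neighbours of $F$. Let $V_c(F)$ be the subgraph spanned by those obtained by a move on $c$. By Lemma \ref{four}(1), it is a bi-infinite line. We order this line by declaring that the successor of a vertex is obtained by applying the half-twist $h_c$ of $W_c(F)$ to its new curve. If $a\neq c$, a vertex of $V_a(F)$ and a vertex of $V_c(F)$ differ by two curves, so they are not neighbours. Thus \emph{the lines $V_c(F)$ are the connected components of $\Lk(F)$}.

Consequently, each $\phi\in\Aut(X)$ defines a bijection $\phi_F:F\to\phi(F)$ between sets of curves, by
\[ \phi(V_c(F))=V_{\phi_F(c)}(\phi(F)). \]
We set $\varepsilon_\phi(F,c)=1$ if $\phi$ is increasing on $V_c(F)$, and $\varepsilon_\phi(F,c)=-1$ if it is decreasing. If $\phi=\Psi(f)$, then $\phi_F(c)=f(c)$, and all these signs are $1$ or $-1$ according as $f$ preserves or reverses the orientation.

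\subsection{Squares and pentagons}
A cycle in $X$ is \emph{alternating} if, at each of its vertices, the preceding and following vertices lie on different lines of the link. Equivalently, no move of the cycle removes the curve introduced by the previous move. Automorphisms of $X$ preserve alternating cycles.

\begin{lemma}\label{cycles}
Let $a\neq c$ be curves of $F$, and let $F'\in V_a(F)$ and $G\in V_c(F)$.
\begin{enumerate}
\item There is a unique shortest alternating cycle containing the path $G,F,F'$. Its length is $5$ if $a$ and $c$ are adjacent, and $4$ otherwise.
\item Let $G'$ be the vertex following $F'$ on this cycle. For fixed $F'$, the map $G\mapsto G'$ is an increasing bijection $V_c(F)\to V_c(F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the curves of $F\setminus\{a,c\}$ from the notation and write $F=\{a,c\}$, $F'=\{a',c\}$, $G=\{a,c'\}$. As $F'$ and $G$ are not neighbours, an alternating cycle
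\[ G,\ F,\ F',\ G',\ \dots,\ H,\ G \]
has length at least $4$. Alternation at $F'$ and at $G$ means that $a'\in G'$ and $c'\in H$. If the length is $4$, then $G'=H$ contains $c'$, which crosses $c$. In this case $G'=\{a',c'\}$.

Suppose that $a$ and $c$ are not adjacent. Then $W_a(F)$ and $W_c(F)$ have disjoint interiors, so the two moves commute and form an alternating square, which is unique by the above. Moreover $W_c(F')=W_c(F)$, and $G\mapsto G'$ leaves the curve $c'$ unchanged. This gives (2).

Suppose that $a$ and $c$ are adjacent, and apply Lemma \ref{five} to $W=W_a(F)\cup W_c(F)$. Since $a'$ and $c'$ cross, length $4$ is impossible, while \eqref{pentagon} is an alternating cycle of length $5$. In any such cycle of length $5$, the neighbours $G'$ and $H$ contain the crossing curves $a'$ and $c'$, so they differ by the move $a'\to c'$. As $c$ crosses $c'$, it is not in $H$, hence not in $G'$. Therefore $G'=\{a',y\}$ and $H=\{c',y\}$ for some curve $y$ in $W_c(F')\subset W$. This forces $y=x(a',c')$, which proves (1).

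Finally, the pair of pants which $c$ cuts off from $W$ lies in both $W_c(F)$ and $W_c(F')$. So the same half-twist $h_c$ gives the successor on both lines. By the last formula of Lemma \ref{five}, the map $G\mapsto G'$ commutes with taking successors, which gives (2).
\end{proof}

Part (1) detects adjacency in terms of the graph $X$ alone. Hence, for all $\phi\in\Aut(X)$ and all vertices $F$,
\begin{equation}\label{adjacency}
a,c \text{ are adjacent in } F \iff \phi_F(a),\phi_F(c) \text{ are adjacent in } \phi(F).
\end{equation}

\subsection{Action of the mapping class group}\label{action}
Given any family of integers $n=(n_c)_{c\in E}$, we can perform the twists $t_c^{n_c}$ simultaneously, in disjoint annuli around the curves of $E$. The resulting homeomorphism $t^n$ preserves each curve of $E$, so it defines an element of $\Bext$. A curve inside $W_c(E)$ is affected only by the twist along $c$. Therefore \emph{$t^n$ translates each line $V_c(E)$ by $2n_c$ steps}.

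\begin{lemma}\label{realize}
Let $F$ be a vertex of $X$ and $\sigma:E\to F$ a bijection such that $\sigma$ and $\sigma^{-1}$ preserve adjacency. Then $\sigma$ is induced by an element of $\Bext$, which can be chosen to preserve or to reverse the orientation, as we wish.
\end{lemma}

\begin{proof}
Three pairwise adjacent edges of a tree have a common vertex. So three curves of $E$, or of $F$, bound a pair of pants if and only if they are pairwise adjacent, and $\sigma$ comes from an isomorphism between the two trees.

Choose a homeomorphism $c\to\sigma(c)$ for each $c\in E$ so that the boundary orientations of corresponding pairs of pants are all preserved, or all reversed. This is possible because the two sides of a curve induce opposite orientations on it. Extend over each pair of pants, by \ref{pants}(1), to get a homeomorphism $f$ of $\surf$. If $F$ agrees with $E$ on the boundary and on the outside of an almost admissible sub-surface $\Sigma'$, then $f^{-1}(\Sigma')$ is a support for $f$.
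\end{proof}

\begin{lemma}\label{faithful}
The homomorphism $\Psi$ is injective.
\end{lemma}

\begin{proof}
Let $f$ be an asymptotically almost-rigid homeomorphism acting trivially on $X$. By section \ref{links}, it preserves the orientation and the isotopy class of each curve of $E$. It therefore maps each curve of $E$ outside a support to itself. By \ref{pants}(3), after an isotopy it does the same to the finitely many remaining ones. Then $f$ preserves each pair of pants of $E$, hence the orientation of each curve, and after another isotopy it is the identity on these curves. By \ref{pants}(2), $f$ is isotopic to some $t^n$. It acts trivially on every line $V_c(E)$, so $n=0$.
\end{proof}

\section{The automorphism group of $\C$}\label{automorphisms}

\subsection{Transport of links}

\begin{proposition}\label{transport}
To each oriented edge $(F,F')$ of $X$ one can associate an isomorphism $\tau_{F,F'}:\Lk(F)\to\Lk(F')$ with the following properties.
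\begin{enumerate}
\item If the edge is the move $a\to a'$, then $\tau_{F,F'}$ restricts to increasing bijections $V_a(F)\to V_{a'}(F')$ and $V_c(F)\to V_c(F')$, for $c\neq a$.
\item For every $\phi\in\Aut(X)$ we have $\phi\circ\tau_{F,F'}=\tau_{\phi(F),\phi(F')}\circ\phi$ on $\Lk(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $V_c(F)$, with $c\ne a$, take the map $G\mapsto G'$ of Lemma \ref{cycles}. It is defined by shortest alternating cycles, so it satisfies (2).

On $V_a(F)$, take the increasing bijection onto $V_{a'}(F')$ which sends $F'$ to $F$. The vertices $F$ and $F'$ have two common neighbours. By Lemma \ref{four}(3), the successor of $F'$ in $V_a(F)$ is the predecessor of $F$ in $V_{a'}(F')$, and vice versa. So our map is the unique isomorphism, from the line of $\Lk(F)$ through $F'$ to the line of $\Lk(F')$ through $F$, which sends $F'$ to $F$ and exchanges these two common neighbours. This description involves only the graph $X$, which gives (2).
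\end{proof}

\subsection{Three consequences}

\begin{lemma}\label{unique}
An automorphism $\phi$ of $X$ which fixes $E$ and all its neighbours is the identity.
\end{lemma}

\begin{proof}
Suppose that $\phi$ fixes a vertex $F$ and all its neighbours, and let $F'$ be one of them. Then $\phi\circ\tau_{F,F'}=\tau_{F,F'}$, so $\phi$ fixes $F'$ and all its neighbours. The claim follows since $X$ is connected.
\end{proof}

\begin{lemma}\label{sign}
For every $\phi\in\Aut(X)$, the sign $\varepsilon_\phi(E,c)$ does not depend on $c\in E$.
\end{lemma}

\begin{proof}
Transport is increasing on every line and commutes with $\phi$. So for any move $a\to a'$ from $F$ to $F'$ we have
\[ \varepsilon_\phi(F',a')=\varepsilon_\phi(F,a),\qquad \varepsilon_\phi(F',c)=\varepsilon_\phi(F,c)\quad\text{for } c\neq a. \]
Now let $a,c$ be adjacent curves of $E$, and go around a pentagon \eqref{pentagon} based at $E$. The sign attached to the first entry of the pair never changes. This entry is $a$ at the start and $c$ at the end, so $\varepsilon_\phi(E,a)=\varepsilon_\phi(E,c)$. Any two curves of $E$ are joined by a chain of adjacent curves.
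\end{proof}

\begin{lemma}\label{parity}
Suppose that $\phi\in\Aut(X)$ fixes $E$ and maps each line of $\Lk(E)$ to itself. Then $\phi$ moves each vertex of $\Lk(E)$ by an even number of steps along its line.
\end{lemma}

\begin{proof}
Let $F\in V_a(E)$. For $c\in E\setminus\{a\}$, Proposition \ref{transport} gives
\[ \phi(V_c(F))=\phi(\tau_{E,F}(V_c(E)))=\tau_{E,\phi(F)}(V_c(E))=V_c(\phi(F)). \]
So $\phi_F$ fixes the four boundary curves of $W_a(E)$. By \eqref{adjacency}, two of them are adjacent in $F$ if and only if they are adjacent in $\phi(F)$.

No pair of pants outside $W_a(E)$ is bounded by two of these curves. Hence two of them are adjacent in $F$ exactly when they lie on the same side of the new curve of $F$, and likewise for $\phi(F)$. The two new curves thus induce the same partition of the holes of $W_a(E)$, and Lemma \ref{four}(2) applies.
\end{proof}

\subsection{Proof of the theorem}
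By Lemma \ref{faithful}, it remains to show that $\Psi$ is onto. Let $\phi\in\Aut(X)$, and let $\varepsilon$ be the common value of the signs $\varepsilon_\phi(E,c)$, given by Lemma \ref{sign}. By \eqref{adjacency} and Lemma \ref{realize}, some $f\in\Bext$ induces the bijection $\phi_E:E\to\phi(E)$, preserving the orientation if $\varepsilon=1$ and reversing it if $\varepsilon=-1$.

The automorphism $\Psi(f)^{-1}\circ\phi$ fixes $E$ and restricts to an increasing bijection of each line $V_c(E)$, that is, to a translation. By Lemma \ref{parity}, this translation is by an even number $2n_c$ of steps. Hence $\Psi(f\circ t^n)^{-1}\circ\phi$ fixes $E$ and all its neighbours. Lemma \ref{unique} gives $\phi=\Psi(f\circ t^n)$.

Thus $\Psi$ is an isomorphism. Its image lies in $\Aut(\C)$, so $\Aut(\C)=\Aut(X)$. \qed

\end{document}
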